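\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Veff}{V_{\rm eff}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{On homogenization of Brownian motion with a drift in periodic
tubes: an elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Koralov, Molchanov and
Vainberg on homogenization in a periodic tube with a constant drift.
The uniform $O(\varepsilon)$ error bound is obtained for arbitrary
integrable initial data. The spectral analysis of the Bloch problem is
replaced by a linear recursion and a first order ordinary differential
equation. The expression of the effective drift and diffusivity through
the principal Bloch eigenvalue follows as a consequence.
\end{abstract}

\section{Introduction}

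A basic model of a Brownian motor is a particle that diffuses in a
periodic tube $\Omega$, is reflected by the walls, and is pushed along
the axis by a constant force. If $s$ is the coordinate along the axis,
the generator is
\[
L=\Delta+V\frac{\partial}{\partial s}
\]
with the Neumann boundary condition. Koralov, Molchanov and Vainberg
\cite[Theorems 2.1 and 2.3]{KMV} proved that, at distances of order
$\varepsilon^{-1}$ and times of order $\varepsilon^{-2}$ or larger, this
motion is described by a one-dimensional equation with constant
coefficients $\Veff$ and $\sigma^2$, with a uniform error
$O(\varepsilon)$. They identified the coefficients through the Taylor
expansion of the principal Bloch eigenvalue $\lambda_0(\theta)$.

The proof in \cite{KMV} requires a description of the spectrum of a
family of non-self-adjoint operators. It uses a resolvent estimate in a
sector, the Perron--Frobenius theorem on unions of several cells, and
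analytic perturbation theory. A contour in the inverse Laplace transform
is then deformed, and three ranges of the quasimomentum $\theta$ are
treated separately. The inequality $\sigma^2>0$ comes from a further
calculation with a second cell problem.

Perturbation of a principal eigenvalue is also the usual way to obtain
related large time asymptotics. For Markov chains it goes back to Nagaev
\cite{Nag}. For heat kernels on periodic manifolds see \cite{Lott,KS},
and \cite{GI} for manifolds with boundary. Periodic operators with a
drift in $\mathbb{R}^d$ are treated in \cite{HKN} and, recently, in
\cite[Appendix A]{LTY}.

We keep the Bloch transform, but prove the homogenization theorem
without eigenvalues or resolvents. Let $h$ be the harmonic coordinate.
The proof consists of three observations about solutions of $u_t=Lu$.
Each holds in the supremum norm and for all $|\theta|\leq\pi$ at once.

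1. A solution with quasimomentum $\theta$ decays like $e^{-c\theta^2t}$,
because the contributions of two adjacent cells partly cancel.

2. If the initial function is $qe^{i\theta h}$, where $q$ is periodic
with zero mean, then the solution is smaller by a further factor
$e^{-\delta t}+|\theta|$.

3. The function $e^{i\theta h}$ satisfies the boundary condition, and
$Le^{i\theta h}$ differs from
$(i\Veff\theta-\sigma^2\theta^2)e^{i\theta h}$ by $\theta^2$ times a
function of the kind described in 2.

The individual devices are known. The first observation is Doeblin's
argument (see \cite[Chapter 3]{BLP} for its use in homogenization),
applied to two cells, as in the extraction of a Bernoulli part in local
limit theorems \cite{DM}. The harmonic coordinate underlies the
martingale proof of the central limit theorem \cite{Bh}, and conjugation
by $e^{i\theta h}$ is used in the self-adjoint case in \cite{Lott,KS}.
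A differential equation for the characteristic function was used for
weakly dependent sums by Tikhomirov \cite{Ti}. Our contribution is their
combination, in which the single estimate 2 both averages the initial
data and produces the effective diffusivity.

Section 2 contains the statements, the basic estimate
(Lemma \ref{main}) and the proof of the homogenization theorem. In
Section 3 the same estimate is applied to the Bloch eigenvalues. No
result of \cite{KMV} is used. We take for granted only the maximum
principle, the Fredholm alternative, and the classical finite time
properties of the Green function listed below.

\section{The model and the homogenization theorem.}

We write $x=(s,z)$ and $y=(s',z')$ for points of
$\mathbb{R}\times\mathbb{R}^{d-1}$, $d\geq2$, and put
$\ee=(1,0,\dots,0)$. The tube $\Omega$ is a connected open set with a
smooth boundary such that $\Omega+\ee=\Omega$ and the cell
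$\Omega'=\Omega\cap\{0<s<1\}$ is bounded. The cell need not be
connected. Let $S^l=\partial\Omega\cap\{0\leq s<1\}$, and let $n$ be the
exterior normal, with first component $n_1$. The word ``periodic''
refers to the shift by $\ee$, and $\|\cdot\|$ is the supremum norm.
Constants denoted by $C$ depend only on $\Omega$ and $V\in\mathbb{R}$.
The problem under study is
\begin{equation}\label{pde}
u_t=Lu,~~x\in\Omega;\qquad \partial_nu|_{\partial\Omega}=0;\qquad
u(0,x)=\varphi(\varepsilon s,z).
\end{equation}

We first define the effective parameters. By the strong maximum
principle and the Hopf lemma, a smooth real periodic function with
$Lv\geq0$, $\partial_nv=0$ is constant. Hence, by the Fredholm
alternative, the adjoint problem
\[
\Delta\rho-V\rho_s=0,\qquad
(\partial_n\rho-Vn_1\rho)|_{\partial\Omega}=0
\]
has a smooth real periodic solution $\rho\not\equiv0$, unique up to a
factor, and the problem $Lv=f$, $\partial_nv=\beta$ with smooth periodic
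data has a smooth periodic solution if and only if
\begin{equation}\label{fred}
\langle f\rangle=\int_{S^l}\beta\rho\,dS,\qquad\text{where}\quad
\langle f\rangle:=\int_{\Omega'}f\rho\,dx.
\end{equation}
If $f\geq0$, $f\not\equiv0$, there is no solution with $\beta=0$, so
$\langle f\rangle\neq0$. Such $f$ form a convex set containing $1$. We
normalize $\rho$ by $\langle1\rangle=1$. Then $\langle f\rangle>0$ for
all such $f$, and in particular $\rho\geq0$. This is the invariant
density, denoted by $\pi$ in \cite{KMV}. Put
\begin{equation}\label{drift}
\Veff=V-\int_{S^l}n_1\rho\,dS.
\end{equation}
By (\ref{fred}), there is a real periodic $\psi$ with $L\psi=\Veff-V$,
$\partial_n\psi=-n_1$. The harmonic coordinate $h=s+\psi$ satisfies
\begin{equation}\label{harm}
Lh=\Veff,\qquad \partial_nh|_{\partial\Omega}=0,\qquad h(x+\ee)=h(x)+1.
\end{equation}
Since $\Omega$ is connected, $\nabla h\not\equiv0$, and therefore
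\begin{equation}\label{sigma}
\sigma^2:=\langle|\nabla h|^2\rangle>0.
\end{equation}

Let $S_s$ be the cross-section of $\Omega$ at $s$, and let $w(t,s)$ and
$\overline w(\tau,\varsigma)$ solve the following problems on the line:
\begin{align*}
w_t&=\sigma^2w_{ss}+\Veff w_s, &
w(0,s)&=\int_{S_s}\rho(s,z)\varphi(\varepsilon s,z)\,dz,\\
\overline w_\tau&=\sigma^2\overline w_{\varsigma\varsigma}, &
\overline w(0,\varsigma)&=\int_{\Omega'}\rho(s,z)\varphi(\varsigma,z)\,ds\,dz.
\end{align*}

\begin{theorem}\label{t1}
1) If $\varphi\in L_1(\mathbb{R}^d)$, then
\[
|u(t,x)-w(t,s)|\leq\frac{C\|\varphi\|_{L_1}}{\varepsilon t},
\qquad x\in\Omega,\quad t\geq2.
\]
In particular, for each $t_0>0$ we have $u=w+O(\varepsilon)$ as
$\varepsilon\downarrow0$, uniformly in $x\in\Omega$ and
$t>t_0/\varepsilon^2$.

2) Suppose that $\varphi$ and $\varphi_s$ are continuous and compactly
supported, and let
\begin{equation}\label{scale}
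\tau=\varepsilon^2t,\qquad \varsigma=\varepsilon(s+\Veff t).
\end{equation}
Then for each $\tau_0>0$ we have
$u(t,x)=\overline w(\tau,\varsigma)+O(\varepsilon)$ as
$\varepsilon\downarrow0$, uniformly in $x\in\Omega$ and $\tau>\tau_0$.
\end{theorem}

For $|\theta|\leq\pi$, let $B_\theta$ be the Banach space of continuous
functions on $\overline\Omega$ such that $f(x+\ee)=e^{i\theta}f(x)$,
with the norm $\|\cdot\|$. The Bloch eigenvalue problem is
\begin{equation}\label{bloch}
Lv=\lambda v,\qquad \partial_nv|_{\partial\Omega}=0,\qquad
v\in B_\theta\cap C^\infty(\overline\Omega).
\end{equation}

\begin{theorem}\label{t2}
There are $c,\gamma,\theta_0>0$ with the following properties. For
$|\theta|\leq\pi$, all the eigenvalues of (\ref{bloch}) satisfy
${\rm Re}\,\lambda\leq-c\theta^2$. For $|\theta|\leq\theta_0$, exactly
one eigenvalue $\lambda_0(\theta)$ lies in the half-plane
${\rm Re}\,\lambda\geq-\gamma$. It is simple, and
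\[
\lambda_0(\theta)=i\Veff\theta-\sigma^2\theta^2+O(|\theta|^3),
\qquad\theta\to0.
\]
\end{theorem}

\noindent\textbf{Remarks.} 1. These statements contain Theorems 2.1 and
2.3 and Lemma 2.2 of \cite{KMV}. Our definitions (\ref{drift}) and
(\ref{sigma}) are formulas derived in Theorem 2.5 there.

2. The substitution (\ref{scale}) is printed in \cite{KMV} as
$s=(\varsigma-\Veff\tau)/\varepsilon$, with a factor $1/\varepsilon$
missing from the drift term. The correction is necessary: if
$\Veff\neq0$, then by part 1 the printed substitution gives $u\to0$ for
fixed $\tau$ and $\varsigma$.

3. In \cite{KMV}, connectedness is stated for one cell with its ends
glued together. Connectedness of the tube itself is tacit there, and is
used when the Perron--Frobenius theorem is applied to several cells. It
cannot be omitted: for a periodic row of disjoint balls one gets
$\sigma=0$.

\medskip

Let $G(t,x,y)$ be the Green function of (\ref{pde}), so that the
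solution with a bounded or integrable initial function $f$ is
\[
P_tf(x)=\int_\Omega G(t,x,y)f(y)\,dy.
\]
We use the following classical facts (see \cite{Ito}, and
\cite[Chapter 6]{Ou} for the Gaussian bound). For $t>0$, the function
$G$ is continuous and strictly positive on
$\overline\Omega\times\overline\Omega$, and it is invariant under the
simultaneous shift of $x$ and $y$ by $\ee$. The operators $P_t$ form a
semigroup, and $P_t1=1$. Thus they act in $B_\theta$ with norm at most
one. If $f\in B_\theta$ is smooth and $\partial_nf=0$, then
$\partial_tP_tf=P_tLf$. Finally, for some $a>0$,
\begin{equation}\label{gauss}
G(1,x,y)\leq Ce^{-a(s-s')^2}.
\end{equation}
This bound, which concerns only the time $t=1$, is also taken as known
in \cite{KMV}.

If $q\in B_0$, then
$\frac{d}{dt}\langle P_tq\rangle=\langle LP_tq\rangle=0$ by
(\ref{fred}). This gives the first of the relations
\begin{equation}\label{inv}
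\langle P_1q\rangle=\langle q\rangle,\qquad
\int_\Omega\rho(x)G(1,x,y)\,dx=\rho(y).
\end{equation}
The second follows from the first, since by the shift invariance
$\langle P_1q\rangle=\int_{\Omega'}q(y)\int_\Omega\rho(x)G(1,x,y)\,dx\,dy$
for every $q\in B_0$.

Both theorems will be deduced from the next lemma. Put
\[
E=e^{i\theta h}\in B_\theta,\qquad
\Lambda=i\Veff\theta-\sigma^2\theta^2,
\]
and note that, since $\psi$ is bounded,
\begin{equation}\label{lip}
|E(x)-E(y)|\leq C|\theta|(1+|s-s'|).
\end{equation}

\begin{lemma}\label{main}
There is $c\in(0,\sigma^2]$ such that, for all $q\in B_0$,
$|\theta|\leq\pi$ and $t>0$,
\[
\|P_t(qE)-\langle q\rangle e^{\Lambda t}E\|
\leq Ct^{-1/2}e^{-c\theta^2t/2}\|q\|.
\]
\end{lemma}

\noindent\textbf{Proof.} \emph{Step 1.} By positivity and compactness,
there is $\delta\in(0,1/2)$ such that $G(1,x,y)\geq\delta\rho(y)$ when
$x\in\Omega'$, $y\in\Omega$, $0<s'<2$. Subtract $\delta\rho(y)$ from
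$G(1,x,y)$ on these two cells. What remains is a non-negative function
of $y$ with integral $1-2\delta$. For $f\in B_\theta$, the subtracted
part contributes $\delta(1+e^{i\theta})\langle f\rangle$ to $P_1f(x)$.
Since $|P_1f|$ is periodic, we get
\begin{equation}\label{doeblin}
\|P_1f\|\leq(1-2\delta)\|f\|+2\delta\cos(\theta/2)\,|\langle f\rangle|,
\qquad f\in B_\theta.
\end{equation}
Let $c=\min(\delta/\pi^2,\sigma^2)$. We have
$|\langle f\rangle|\leq\|f\|$ and
$\cos(\theta/2)\leq1-\theta^2/\pi^2$, so
$\|P_1f\|\leq e^{-c\theta^2}\|f\|$. Hence
\begin{equation}\label{decay}
\|P_tf\|\leq Ce^{-c\theta^2t}\|f\|,\qquad f\in B_\theta,\quad t\geq0.
\end{equation}

\emph{Step 2.} Let $N(t)$ be the supremum of $\|P_t(qE)\|$ over
$q\in B_0$ with $\langle q\rangle=0$ and $\|q\|\leq1$. For such $q$,
write
\[
P_1(qE)=(P_1q)E+r,\qquad
r(x)=\int_\Omega G(1,x,y)q(y)\,[E(y)-E(x)]\,dy.
\]
Here $r\in B_\theta$, and $\|r\|\leq C|\theta|$ by (\ref{gauss}) and
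(\ref{lip}). Further, $\langle P_1q\rangle=0$ by (\ref{inv}), and
$\|P_1q\|\leq1-2\delta$ by (\ref{doeblin}) with $\theta=0$. Applying
$P_t$ and using (\ref{decay}) for $r$, we obtain
\[
N(t+1)\leq(1-2\delta)N(t)+C|\theta|e^{-c\theta^2t}.
\]
Since $c\theta^2\leq\delta$, the function $M(t)=e^{c\theta^2t}N(t)$
satisfies $M(t+1)\leq e^{-\delta}M(t)+C|\theta|$, and $M\leq e^\delta$
on $[0,1]$. Summing the geometric series, we find
\begin{equation}\label{zero}
N(t)\leq C(e^{-\delta t}+|\theta|)e^{-c\theta^2t},\qquad t\geq0.
\end{equation}

\emph{Step 3.} By (\ref{harm}) and (\ref{sigma}), $\partial_nE=0$ and
\[
LE=(i\theta\Veff-\theta^2|\nabla h|^2)E=\Lambda E-\theta^2q_0E,
\qquad q_0=|\nabla h|^2-\sigma^2,\quad\langle q_0\rangle=0.
\]
Therefore $\partial_tP_tE=\Lambda P_tE-\theta^2P_t(q_0E)$. We solve this
ordinary differential equation at each $x$ and estimate $P_t(q_0E)$ by
(\ref{zero}). As ${\rm Re}\,\Lambda\leq-c\theta^2$, this gives
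\begin{equation}\label{one}
\|P_tE-e^{\Lambda t}E\|
=\theta^2\Big\|\int_0^te^{\Lambda(t-t')}P_{t'}(q_0E)\,dt'\Big\|
\leq C(\theta^2+|\theta|^3t)e^{-c\theta^2t}.
\end{equation}

For an arbitrary $q\in B_0$, apply (\ref{one}) to the constant
$\langle q\rangle$ and (\ref{zero}) to $q-\langle q\rangle$. The
left-hand side in the lemma is then at most
\[
C(e^{-\delta t}+|\theta|+|\theta|^3t)e^{-c\theta^2t}\|q\|.
\]
This proves the lemma, because $\sqrt t\,e^{-\delta t}$ and
$(p+p^3)e^{-cp^2/2}$, where $p=|\theta|\sqrt t$, are bounded. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{t1}.} Let
$g_t(\xi)=(4\pi\sigma^2t)^{-1/2}e^{-\xi^2/(4\sigma^2t)}$. We claim that
\begin{equation}\label{llt}
|G(t,x,y)-\rho(y)g_t(s+\Veff t-s')|\leq C/t,
\qquad x,y\in\Omega,\quad t\geq2.
\end{equation}
Fix $y$ and put
\[
f_\theta(x)=\sum_{k\in\mathbb{Z}}G(1,x-k\ee,y)e^{ik\theta},
\qquad\text{so that}\quad
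G(1,x,y)=\frac1{2\pi}\int_{-\pi}^\pi f_\theta(x)\,d\theta.
\]
By (\ref{gauss}), $f_\theta\in B_\theta$ and $\|f_\theta\|\leq C$. Thus
$f_\theta=qE$ with $q\in B_0$, $\|q\|\leq C$. Since
$e^{ik\theta}\overline{E(x)}=\overline{E(x-k\ee)}$, we have
\[
\langle q\rangle=\int_\Omega\rho(x)G(1,x,y)\overline{E(x)}\,dx
=\rho(y)\overline{E(y)}+O(|\theta|)
\]
by (\ref{gauss}), (\ref{inv}) and (\ref{lip}). Also,
$e^{-\Lambda}E(x)\overline{E(y)}=e^{i\theta(s-s')}+O(|\theta|)$, since
$\psi$ is bounded. Hence Lemma \ref{main} at time $t-1$ gives
\[
|P_{t-1}f_\theta(x)-\rho(y)e^{i\theta(s-s')+\Lambda t}|
\leq C(t^{-1/2}+|\theta|)e^{-c\theta^2t/2},\qquad t\geq2.
\]
The integral of the right-hand side in $\theta$ is at most $C/t$.
Consequently, uniformly in $x$ and $y$,
\[
G(t,x,y)=\frac1{2\pi}\int_{-\pi}^\pi P_{t-1}f_\theta(x)\,d\theta
=\frac{\rho(y)}{2\pi}\int_{-\pi}^\pi
e^{i\theta(s+\Veff t-s')-\sigma^2\theta^2t}\,d\theta+O(1/t).
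\]
The last integral changes by $O(1/t)$ when it is extended to the whole
line, and it then equals $2\pi g_t(s+\Veff t-s')$. This proves
(\ref{llt}).

The first statement follows at once, because
\begin{align*}
u(t,x)&=\int_\Omega G(t,x,y)\,\varphi(\varepsilon s',z')\,dy,\\
w(t,s)&=\int_\Omega\rho(y)g_t(s+\Veff t-s')\,\varphi(\varepsilon s',z')\,dy,
\end{align*}
and $\int_\Omega|\varphi(\varepsilon s',z')|\,dy
\leq\|\varphi\|_{L_1}/\varepsilon$.

For the second statement, note that
$g_t(s+\Veff t-s')=\varepsilon g_\tau(\varsigma-\varepsilon s')$. Put
$F(\xi,z')=g_\tau(\varsigma-\xi)\varphi(\xi,z')$. Cutting $\Omega$ into
cells in the formula for $w$, we get
\[
w(t,s)-\overline w(\tau,\varsigma)=\int_{\Omega'}\rho(y)
\Big[\varepsilon\sum_{k\in\mathbb{Z}}F(\varepsilon(s'+k),z')
-\int_{\mathbb{R}}F(\xi,z')\,d\xi\Big]dy.
\]
The bracket is the error of a Riemann sum with step $\varepsilon$. Its
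absolute value is at most
\[
\varepsilon\int_{\mathbb{R}}|F_\xi|\,d\xi
\leq\varepsilon\,(C\tau^{-1/2}\|\varphi\|+\|\varphi_s\|).
\]
So $w=\overline w+O(\varepsilon)$ for $\tau>\tau_0$, and the first
statement completes the proof. \qed

\section{The principal Bloch eigenvalue.}

The behavior of the eigenvalues can now be read off from that of the
semigroup.

\medskip

\noindent\textbf{Proof of Theorem \ref{t2}.} If $v$ solves
(\ref{bloch}), then $P_tv=e^{\lambda t}v$. Thus (\ref{decay}) implies
${\rm Re}\,\lambda\leq-c\theta^2$.

Let $\Pi f=\langle f\overline E\rangle E$. This is a projection in
$B_\theta$ of rank one and norm one. By Lemma \ref{main}, in the
operator norm,
\begin{equation}\label{op}
\|P_t-e^{\Lambda t}\Pi\|\leq Ct^{-1/2}.
\end{equation}
Choose a large $T$ and then a small $\theta_0$ so that
$\|P_T-\Pi\|\leq1/10$ for $|\theta|\leq\theta_0$. Outside the discs
$|\zeta|<1/2$ and $|\zeta-1|<1/2$, the operator
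\[
(\zeta-\Pi)^{-1}=\frac{\Pi}{\zeta-1}+\frac{I-\Pi}{\zeta}
\]
has norm at most $6$. Hence the spectrum of each operator on the segment
from $\Pi$ to $P_T$ lies in these discs. The Riesz projection for the
second disc is continuous along the segment, so its rank remains one.
Thus $P_T$ has exactly one eigenvalue $\mu$ with $|\mu|\geq1/2$, and
$\mu$ is algebraically simple.

Let $v$ be its eigenfunction, $\|v\|=1$. All $P_t$ commute with $P_T$
and so preserve the line spanned by $v$. By the semigroup property and
continuity in $t$, $P_tv=e^{\lambda_0t}v$ for some $\lambda_0$. Since
$P_tv$ is a smooth solution of the parabolic problem for $t>0$, the
function $v$ solves (\ref{bloch}) with $\lambda=\lambda_0$. Put
$\gamma=(\ln2)/T$. Then ${\rm Re}\,\lambda_0\geq-\gamma$. Any
eigenvalue with ${\rm Re}\,\lambda\geq-\gamma$ has
$|e^{\lambda T}|\geq1/2$, so its eigenfunction is a multiple of $v$.
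There is no associated function either: $Lv_1=\lambda_0v_1+v$ would give
$P_Tv_1=\mu(v_1+Tv)$, contrary to the simplicity of $\mu$.

It remains to find the expansion. Clearly $\lambda_0(0)=0$, so let
$\theta\neq0$. We have $\|\Pi v\|\geq|\mu|-1/10\geq2/5$ and
\[
(e^{\lambda_0t}-e^{\Lambda t})\Pi v=\Pi(P_t-e^{\Lambda t}\Pi)v.
\]
For $\theta^{-2}\leq t\leq2\theta^{-2}$ we have
$|e^{\Lambda t}|\geq e^{-2\sigma^2}$, and (\ref{op}) yields
\[
|e^{(\lambda_0-\Lambda)t}-1|\leq C|\theta|.
\]
If $|\theta|$ is small, then on this interval $(\lambda_0-\Lambda)t$
stays within $C|\theta|$ of the set $2\pi i\mathbb{Z}$, and hence, by
continuity, of a single point of that set. Subtracting the values at the
two endpoints, we obtain
$|\lambda_0-\Lambda|\,\theta^{-2}\leq C|\theta|$. \qed

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, Asymptotic
Analysis for Periodic Structures, North-Holland, Amsterdam, 1978.

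\bibitem{Bh} R. Bhattacharya, A central limit theorem for diffusions
with periodic coefficients, Ann. Probab., 13 (1985), 385--396.

\bibitem{DM} B. Davis, D. McDonald, An elementary proof of the local
central limit theorem, J. Theoret. Probab., 8 (1995), 693--701.

\bibitem{GI} X. Geng, G. Iyer, Long time asymptotics of heat kernels and
Brownian winding numbers on manifolds with boundary, ALEA Lat. Am. J.
Probab. Math. Stat., 18 (2021), 1297--1323.

\bibitem{HKN} P. Hebbar, L. Koralov, J. Nolen, Asymptotic behavior of
branching diffusion processes in periodic media, arXiv:2003.01884
(2020).

\bibitem{Ito} S. It\^o, Diffusion Equations, Transl. Math. Monographs
114, Amer. Math. Soc., Providence, 1992.

\bibitem{KMV} L. Koralov, S. Molchanov, B. Vainberg, On mathematical
foundation of the Brownian motor theory, arXiv:1304.6790 (2013).

\bibitem{KS} M. Kotani, T. Sunada, Albanese maps and off diagonal long
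time asymptotics for the heat kernel, Comm. Math. Phys., 209 (2000),
633--670.

\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, Sharp global and almost
everywhere convergence rates for periodic homogenization of viscous
quadratic Hamilton--Jacobi equations, arXiv:2604.19948 (2026).

\bibitem{Lott} J. Lott, Remark about heat diffusion on periodic spaces,
Proc. Amer. Math. Soc., 127 (1999), 1243--1249.

\bibitem{Nag} S. V. Nagaev, Some limit theorems for stationary Markov
chains, Teor. Veroyatnost. i Primenen., 2 (1957), 389--416.

\bibitem{Ou} E. M. Ouhabaz, Analysis of Heat Equations on Domains,
Princeton University Press, Princeton, 2005.

\bibitem{Ti} A. N. Tikhomirov, On the convergence rate in the central
limit theorem for weakly dependent random variables, Theory Probab.
Appl., 25 (1980), 790--809.

\end{thebibliography}
\end{document}
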